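\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\L{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\pa{\partial}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\Proof{\noindent{\bf Proof.} }
\def\QED{Q.E.D.\par\medskip}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\bf\Large Bilinear semiclassical moment functionals with arbitrary data: dimension and integral representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule
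\begin{center}{\bf Abstract}\end{center}
Bilinear semiclassical moment functionals solve two coupled Pearson equations with polynomial data $(A_1,B_1,A_2,B_2)$. Bertola counted them and represented them by integrals when $\deg A_i>\deg B_i$ and a nondegeneracy condition holds. We remove both assumptions. For all data we give the exact dimension of the space of solutions and represent every solution by independent contour integrals. Point masses and finite parts are needed only if $A_i$ vanishes at a multiple zero of $B_i$. When one of the degree inequalities fails, the generic dimension is $s_1s_2+1$, where $s_i=\max(\deg A_i,\deg B_i)$. This corrects the values announced for that range.

\medskip\noindent
Keywords: moment functionals, semiclassical functionals, two-matrix models, Weyl algebra
\medskip\hrule

\section{Introduction}
A linear functional on $\C[x]$ is semiclassical when it annihilates $-Bp'+Ap$ for two fixed polynomials $A,B$ and every polynomial $p$. Such functionals are represented by integrating a weight with rational logarithmic derivative along complex paths \cite{IMR,MR1,MR2}. The linear independence of these integrals goes back to Miller and Shapiro \cite{MS}.

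The biorthogonal polynomials of the two-matrix model are attached to a weight $W_1(x)W_2(y)\e^{xy}$. Integration by parts now leads to functionals $\L$ on $\C[x]\otimes\C[y]$ such that, for all polynomials $p(x)$ and $s(y)$,
\begin{align}
\L(-B_1p'+A_1p\,|\,s)&=\L(B_1p\,|\,ys),\label{p1}\\
\L(p\,|-B_2s'+A_2s)&=\L(xp\,|\,B_2s).\label{p2}
\end{align}
Here $A_1(x),B_1(x),A_2(y),B_2(y)$ are polynomials and $B_1,B_2\not\equiv0$. We write $\cS$ for the space of solutions and $s_i=\max(\deg A_i,\deg B_i)$.

These functionals were introduced by Bertola \cite{B1}. He assumed that $\deg A_i>\deg B_i$ for $i=1,2$ (Case BB) and, when both differences equal one, that a determinant of leading coefficients is nonzero. He proved that $\dim\cS=s_1s_2$, and that integrals over products of contours form a basis, with delta functions added for common factors of $A_i,B_i$. The theory of the associated biorthogonal polynomials was developed in \cite{B2}, again in Case BB. Eynard \cite{E} extended the correspondence between solutions and contours to the loop equations of $N\times N$ matrix models, also for potentials whose derivative has a pole at infinity. For the other degrees, the last section of \cite{B1} announces without proof that $\dim\cS$ is $s_1s_2$ if one inequality fails (Case AB) and $s_1s_2-1$ if both fail (Case AA). We know of no later treatment of these cases.

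In this paper we solve (\ref{p1}), (\ref{p2}) for all data. Theorem \ref{dim} expresses $\dim\cS$ as $s_1s_2+1$ minus explicit corrections. Generically in Cases AB and AA there is no correction, so the announced values are not correct in general. Theorem \ref{rep} and Propositions \ref{laplace} and \ref{elem} give the integral representation. Products of contours are replaced by chains in the $x$-plane whose coefficients are contours in the $y$-plane.

The tools are classical. We regard $\cS$ as the dual of a cokernel over the Weyl algebra, of the kind studied by McConnell and Robson \cite{McR}, and we use Deligne's index formula. Our chains follow the idea of the rapid decay homology of Bloch and Esnault \cite{BE}, extended to higher dimension by Hien \cite{H}. Their duality theorems concern connections in which the singular locus has been inverted. Equations (\ref{p1}), (\ref{p2}) are tested on polynomials only, and this difference accounts for hard edges, point masses and several terms of the dimension formula. The contours at the finite singularities are essentially those of \cite{MS,B1}. Cauchy transforms along rays of fastest decay are familiar from the theory of the Stokes phenomenon.

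Section \ref{notation} fixes the notation and translates the problem into the Weyl algebra. In Section \ref{main} we compute the dimension, then construct the functionals and prove their linear independence.

\section{Notation and first properties}\label{notation}
We allow $A_i\equiv0$, and $\N$ contains $0$. Put
\[
d_i=s_i-\deg B_i,\qquad E_i=\exp\int\frac{A_i}{B_i},\qquad W_i=\frac1{B_iE_i}.
\]
\begin{definition}\rm
The pair $(A_i,B_i)$ is of {\em type A} if $d_i=0$ and of {\em type B} otherwise. It is {\em reduced} if $A_i$ vanishes at no multiple zero of $B_i$. It is {\em elementary} if $E_i(t)$ is a polynomial times $\e^{ct}$ for some $c\in\C$. We put $\epsilon_i=1$ if it is elementary and $\epsilon_i=0$ if not.
\end{definition}
Each pair marks a point on the Riemann sphere of the other variable:
\[
\xi_1=\lim_{y\to\infty}\frac{A_2(y)}{B_2(y)},\qquad \xi_2=\lim_{x\to\infty}\frac{A_1(x)}{B_1(x)}.
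\]
If $\xi_i$ is finite we set
\[
m_i=\min(\ord_{\xi_i}B_i,\ 1+\ord_{\xi_i}A_i),\qquad
h_i=\begin{cases}1&\text{if $W_i$ is holomorphic at $\xi_i$,}\\0&\text{otherwise.}\end{cases}
\]
If $\xi_i=\infty$ we set $m_i=0$, $h_i=1$. For any $c\in\C$ we define $m(c),h(c)$ like $m_1,h_1$, with $c$ in place of $\xi_1$. We also put $r(c)=\ord_cB_1$ and $g(c)=r(c)-m(c)$. Thus $g(c)$ is the order of the pole in the exponent of $W_1$ at $c$.

\begin{definition}\rm
Let $m_0=0$ if $d_1d_2=0$ and $m_0=1$ if $d_1d_2>1$. If $d_1=d_2=1$, write $A_i/B_i=a_it+b_i+O(1/t)$, and let $m_0=1,2$ or $3$ according as the lines
\begin{equation}\label{lines}
y=a_1x+b_1,\qquad x=a_2y+b_2
\end{equation}
meet in one point, are disjoint, or coincide.

Let $\eta=1$ in the following two situations, and $\eta=0$ otherwise.
\begin{itemize}
\item[(H)] $m_0=3$ and $E_1,E_2$ are entire.
\item[(L)] For $i=1,2$ the point $\xi_i$ is finite, $B_i(\xi_i)=0$, and
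$E_i(t)=(t-\xi_i)^{\alpha_i}R_i(t)\e^{\xi_{3-i}t}$ with $R_i$ a polynomial, $R_i(\xi_i)\neq0$. Moreover $\alpha_1-\alpha_2\in\Z$ and $\epsilon_1=\epsilon_2$.
\end{itemize}
\end{definition}
The assumptions of \cite{B1} say exactly that $m_0=1$.

A translation of $x$ and $y$ replaces the data by $(A_1-bB_1,B_1)(x+a)$ and $(A_2-aB_2,B_2)(y+b)$. It moves $(\xi_1,\xi_2)$ to $(\xi_1-a,\xi_2-b)$ and preserves $s_i,d_i,m_i,h_i,\epsilon_i,m_0,\eta$. We may therefore assume, when convenient, that each finite $\xi_i$ is $0$.

Let $D=\C[x]\langle\pa\rangle$ be the Weyl algebra, and identify $p\otimes s$ with $p(x)s(\pa)\in D$. Put
\[
P=B_1(x)\pa-A_1(x),\qquad Q=xB_2(\pa)-A_2(\pa),\qquad M=D/DQ.
\]
Since $\pa p=p\pa+p'$ and $s(\pa)x=xs(\pa)+s'(\pa)$, Eqs.~(\ref{p1}), (\ref{p2}) say that $\L(PD)=\L(DQ)=0$. Hence
\begin{equation}\label{dual}
\cS=(M/PM)^*.
\end{equation}
For any nonzero $P,Q\in D$, the cokernel and the kernel of $P$ on $D/DQ$ are isomorphic to $D/(PD+DQ)$ and $(PD\cap DQ)/PDQ$. Their dimensions are thus unchanged by $(P,Q)\mapsto(\tau Q,\tau P)$, where $\tau$ is the anti-automorphism exchanging $x$ and $\pa$. We call this the {\em symmetry}. For our operators it exchanges the two pairs.

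We write $\ind=\dim\coker-\dim\ker$. The index is additive under composition and in exact sequences. We use the following standard facts.

\begin{itemize}
\item[(F1)] (Hukuhara--Turrittin; see \cite{W,M}.) Consider a linear differential system of rank $n$ with rational coefficients. Every direction at infinity is interior to a sector in which there is a fundamental matrix $G(x)\,{\rm diag}(\e^{q_1},\dots,\e^{q_n})$, with $G^{\pm1}$ of at most polynomial growth. The {\em exponents} $q_j$ are polynomials without constant term in a root $x^{1/\varrho}$. They are the exponential parts of the formal solutions, and a turn around infinity permutes them. The {\em irregularity} is $\Irr_\infty=\sum\deg q_j$, where $q_j=0$ counts as degree $0$. At a finite point, $\Irr_c$ is defined likewise. For a scalar operator $\sum_{k\le n}f_k(x)\pa^k$ the degrees are given by the Newton polygon, and
\begin{equation}\label{newton}
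\Irr_\infty=\max_k(\deg f_k-k)-(\deg f_n-n).
\end{equation}
\item[(F2)] (\cite{W}.) A simple zero of $f_n$ is a regular singular point. There, formal power series solutions converge, and a fundamental matrix and its inverse grow at most like a power. In particular a solution which is flat along a ray, together with its derivatives, is zero.
\item[(F3)] (\cite[II.6]{De}; see also \cite[\S2]{BE}.) Let $Z\subset\C$ be finite. A connection $\nabla$ on a free module of rank $n$ over $\C[x,(x-c)^{-1}:c\in Z]$ has
$\ind\nabla=n(|Z|-1)+\sum_{c\in Z\cup\{\infty\}}\Irr_c$.
\item[(F4)] (Kashiwara; see \cite{Co}.) A $D$-module on which $t=x-c$ is locally nilpotent is a direct sum of copies of $\delta_c=D/D(x-c)\simeq\C((t))/\C[[t]]$.
\end{itemize}
The operator $Q$ has order $s_2$. Its only possible finite singular point is $\xi_1$, which is regular singular by (F2). If $Q\psi=0$, then $u\psi$ is well defined for $u\in M$.

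\begin{lemma}\label{delta}
On $\delta_c$ the operator $P$ has index $1-m(c)$ and a kernel of dimension $m(c)-1+h(c)$.
\end{lemma}
\Proof Write $m=m(c)$. We have $Pt^{-k}=\ell(k)t^{-k+m-1}+\text{higher powers}$, with $\ell$ a nonzero polynomial of degree at most one. So $P$ maps the polar parts of order $\le k$ to those of order $\le k+1-m$, and for large $k$ it is bijective on the quotients. This gives the index. By the residue pairing, the dual of the cokernel consists of the $f\in\C[[t]]$ with $(B_1f)'+A_1f=0$. This is the equation of $W_1$, so the cokernel has dimension $h(c)$. \QED

\begin{lemma}\label{module}
Let $T$ be the $\C[x]$-torsion submodule of $M$, and let $c\in\C$.
\begin{enumerate}
\item[(i)] The index of $x-c$ on $M$ is $s_2$ if $c\ne\xi_1$, and $s_2-1$ if $c=\xi_1$.
\item[(ii)] $T\simeq\delta_{\xi_1}$ if $\epsilon_2=1$, and $T=0$ otherwise.
\item[(iii)] The pairing $(u\psi)(c)$ identifies $(M/(x-c)M)^*$ with the space $\Psi_c$ of solutions of $Q\psi=0$ holomorphic at $c$.
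\item[(iv)] If $c\neq\xi_1$ and $u\Psi_c=0$, then $u\in T$.
\end{enumerate}
\end{lemma}
\Proof By the symmetry, $x-c$ on $M$ has the same kernel and cokernel dimensions as $s\mapsto B_2s'+(cB_2-A_2)s$ on $\C[y]$. This map raises all large degrees by $s_2$ if $c\ne\xi_1$ and by $s_2-1$ if $c=\xi_1$, which gives (i). Its kernel is nonzero exactly when $E_2\e^{-cy}$ is a polynomial. Then $c=\xi_1$ and the kernel is a line, so (F4) gives (ii).

A functional on $D/(x-c)D$ has the form $u\mapsto(u\psi)(c)$ for a unique formal power series $\psi$. It kills $DQ$ if and only if $Q\psi=0$, and then $\psi$ converges. This is (iii). Finally, some nonzero polynomial multiple of $u$ is represented by an operator of order less than $s_2$. If that operator kills $s_2$ independent functions it is zero, which gives (iv). \QED

\section{Semiclassical functionals with arbitrary data}\label{main}
\begin{theorem}\label{dim}
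For all polynomials $A_1,A_2$ and all nonzero polynomials $B_1,B_2$,
\[
\dim\cS=s_1s_2+1-m_0-m_1-m_2+\kappa,
\]
where
\begin{equation}\label{kappa}
\kappa=\epsilon_2(m_1-1+h_1)+\epsilon_1(m_2-1+h_2)+\eta.
\end{equation}
\end{theorem}
Two special cases are immediate.
\begin{coroll}\label{generic}
In Case BB the dimension is $s_1s_2$, $s_1s_2-1$ or $s_1s_2-2+\eta$, according as $m_0=1,2$ or $3$. Outside Case BB it is $s_1s_2+1$ whenever no finite $\xi_i$ is a zero of $B_i$.
\end{coroll}
\begin{remark}\rm
Take $B_1=x-1$, $B_2=y+1$ and constants $A_i=\alpha_i$. The count announced in \cite{B1} is $0$, whereas $\dim\cS=2$. For $\alpha_1,\alpha_2<0$ one solution is visible directly: it is the positive measure $(x-1)^{-\alpha_1-1}(-1-y)^{-\alpha_2-1}\e^{xy}\,\dd x\,\dd y$ on $x>1$, $y<-1$.
\end{remark}
By (\ref{dual}), Theorem \ref{dim} follows from Propositions \ref{index} and \ref{kernel} below.

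\subsection{The index}
Let $Z$ consist of the zeros of $B_1$, together with $\xi_1$ if it is finite. Put $\sigma=1$ if $\xi_1$ is finite and $\sigma=0$ otherwise. The vectors
\begin{equation}\label{Y}
Y=W_1\cdot(\psi,\psi',\dots,\psi^{(s_2-1)})^t,\qquad Q\psi=0,
\end{equation}
are the solutions of a system with rational coefficients. Let $I$ be its irregularity at infinity.

\begin{proposition}\label{index}
The index $\chi$ of $P$ on $M$ is finite, and
\begin{align}
\chi&=s_2(\deg B_1-1)+I+\sigma(1-m_1)\label{chi1}\\
&=s_1s_2+1-m_0-m_1-m_2.\label{chi2}
\end{align}
\end{proposition}
\Proof Let $M'$ be obtained from $M$ by inverting $x-c$ for all $c\in Z$. It is free of rank $s_2$. On it $B_1^{-1}P$ is a connection, dual to the system satisfied by $B_1Y$. Since $Q$ is at worst regular singular at $c\in Z$, the irregularity there is $s_2g(c)$. By (F3),
\[
\ind(P|M')=s_2(|Z|-1)+s_2\sum_{c\in Z}g(c)+I.
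\]
Consider the exact sequence $0\to T\to M\to M'\to T'\to0$. By (F4), $T$ and $T'$ are sums of modules $\delta_c$, $c\in Z$, say with multiplicities $t_c$ and $t'_c$. Multiplication by $x-c$ has index $-1$ on $\delta_c$, and is bijective on $M'$ and on the other $\delta_{c'}$. Hence $t'_c$ is finite and $t'_c-t_c=\ind(x-c\,|M)$. Lemmas \ref{delta} and \ref{module}(i) now give
\[
\chi=\ind(P|M')-s_2\sum_{c\in Z}(1-m(c))+\sigma(1-m_1).
\]
This is (\ref{chi1}), because $\sum(g(c)+m(c))=\deg B_1$.

Suppose that the first pair is of type A, with $\xi_2=0$. Then $W_1$ behaves like a power at infinity, so $I$ is the irregularity of $Q$. The maximum in (\ref{newton}) is $\max(1-\ord_0B_2,-\ord_0A_2)=1-m_2$. Thus $I=1-m_2+s_2-\sigma$, and (\ref{chi2}) follows. By the symmetry, only Case BB remains.

In Case BB the Newton polygon shows that $Q$ has $d_2$ exponents of degree $1+1/d_2$, and that the others have degree at most $1$. The factor $W_1$ adds to each of them a polynomial of degree $d_1+1$. If $d_1d_2>1$ this polynomial dominates, so $I=s_2(d_1+1)$ and $\chi=s_1s_2$.

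Let $d_1=d_2=1$. Then $Q=(x-a_2\pa-b_2)B_2(\pa)-R(\pa)$ with $\deg R<\deg B_2$. For $q'=(x-b_2)/a_2$ we get
\[
\e^{-q}Q\e^{q}=-a_2\pa B_2(\pa+q')-R(\pa+q').
\]
This operator sends $x^\lambda$ to $\ell(\lambda)x^{\lambda+s_2-2}+\text{lower powers}$, with $\ell$ of degree exactly one. So $Q$ has a formal solution $\e^qx^\lambda(1+O(1/x))$, and $q$ is its quadratic exponent. The corresponding exponent of (\ref{Y}) has derivative $(x-b_2)/a_2-a_1x-b_1$, hence degree $3-m_0$. The other $s_2-1$ exponents have degree $2$. Thus $I=2s_2+1-m_0$, which gives (\ref{chi2}). \QED

\subsection{The kernel}
We first show that polynomial factors of $E_1$ may be discarded.
\begin{lemma}\label{strip}
Suppose that $E_1=RE$, where $E=(x-\xi_1)^\alpha\e^{q}$, $R$ and $q$ are polynomials, and $R(\xi_1)\ne0$. Put $P_0=(x-\xi_1)^{r(\xi_1)}(\pa-E'/E)$. (If $\xi_1=\infty$, omit the powers of $x-\xi_1$ and the condition on $R$.) Then $P$ and $P_0$ have isomorphic kernels on $M$.
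\end{lemma}
\Proof We have $P_0\in D$ and $PR=\tilde BRP_0$, where $\tilde B$ is $B_1$ with its zero at $\xi_1$ removed. By Lemma \ref{module}(ii), $R$ and $\tilde B$ are injective on $M$. It is therefore enough to show that $Pu=0$ implies $u\in RM$. Let $c$ be a zero of $R$ of order $k$. For $\psi\in\Psi_c$ we have $P(u\psi)=0$, so $u\psi$ is a constant multiple of $E_1$ and vanishes to order at least $k$ at $c$. Repeated use of Lemma \ref{module}(iii), at each zero in turn, gives $u\in RM$. \QED

\begin{proposition}\label{kernel}
The kernel $K$ of $P$ on $M$ has the dimension $\kappa$ given by (\ref{kappa}).
\end{proposition}
\Proof Lemmas \ref{delta} and \ref{module}(ii) give
\begin{equation}\label{KT}
\dim(K\cap T)=\epsilon_2(m_1-1+h_1).
\end{equation}
If $K\not\subset T$, then Lemma \ref{module}(iv) shows that
\begin{equation}\label{Eu}
E_1=u\psi\quad\text{for some $u\in D$ and some solution of $Q\psi=0$.}
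\end{equation}

{\bf Case BB.} Here $T=0$, and every $\psi$ is entire of order at most $1+1/d_2$. If $K\ne0$, then $E_1$ is entire by (\ref{Eu}), and its order $d_1+1$ is at most $1+1/d_2$. So $d_1=d_2=1$, and by the symmetry $E_2$ is entire too. Under these conditions Lemma \ref{strip}, applied to both pairs, reduces us to $P=\pa-a_1x-b_1$ and $Q=x-a_2\pa-b_2$. Then $M\simeq\C[x]$, and $P$ acts as $\pa+(x-b_2)/a_2-a_1x-b_1$. Its kernel has dimension $1$ if the lines (\ref{lines}) coincide and $0$ otherwise. Hence $\dim K=\eta$.

{\bf Case AB.} By the symmetry let the first pair be the one of type A. Again $T=0$, and $K\neq0$ forces $E_1$ to be entire, that is, $\epsilon_1=1$. In that case Lemma \ref{strip} replaces $P$ by $\pa-\xi_2$. The symmetry and Lemma \ref{delta} give $\dim K=m_2-1+h_2$.

{\bf Case AA.} Take $\xi_1=\xi_2=0$. If (\ref{Eu}) holds, then $E_1$ continues analytically along all paths in $\C\setminus\{0\}$ and grows at most like a power at $0$. Since $E_1'/E_1$ is rational and vanishes at infinity, $E_1=x^{\alpha_1}R_1$ with $R_1$ a polynomial and $R_1(0)\ne0$. If $E_1$ is not of this form, then $K\subset T$ and $\epsilon_1=\eta=0$, so (\ref{KT}) is the assertion. The same applies to $E_2$.

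If both are of this form, Lemma \ref{strip} reduces us to $B_i=t^{m_i}$ and $A_i=\alpha_it^{m_i-1}$, with no change in $m_i,h_i,\epsilon_i,\eta$. If $m_1=0$, then $P=\pa$, $h_1=1$, $\eta=0$, and we conclude as in Case AB. The case $m_2=0$ is symmetric.

Let $m_1,m_2\ge1$, and put $\nu_{ij}=\L(x^{i+m_1-1}|y^{j+m_2-1})$ for $i>-m_1$, $j>-m_2$. Eqs.~(\ref{p1}), (\ref{p2}) become
\[
\nu_{i+1,j+1}=(\alpha_1-i)\nu_{ij}\quad(i\ge0),\qquad
\nu_{i+1,j+1}=(\alpha_2-j)\nu_{ij}\quad(j\ge0).
\]
The entries with $i,j<0$ are free, and their number is $(m_1-1)(m_2-1)=\chi$. On each diagonal $i-j=k$ the remaining entries are determined by the first of them. So $\dim K=\dim\cS-\chi$ is the number of diagonals on which this first entry can be nonzero.

If $k=\alpha_1-\alpha_2$, the two recurrences agree and the diagonal counts. Otherwise its entries with $i,j\ge0$ must vanish, so it counts exactly when a zero factor occurs before that quadrant is reached. This means that it passes through $(\alpha_1,j)$ with $\alpha_1\in\N$ and $-m_2<j<0$, or through $(i,\alpha_2)$ with $\alpha_2\in\N$ and $-m_1<i<0$. There are $\epsilon_1(m_2-1)+\epsilon_2(m_1-1)$ diagonals through such points.

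The diagonal $k=\alpha_1-\alpha_2$ exists only if this number is an integer. If $\epsilon_1=\epsilon_2$, it is not among those just listed. If $\epsilon_1=1$ and $\epsilon_2=0$, it is new exactly when $\alpha_2\le-m_2$, that is, when $h_2=1$. The remaining case is symmetric. In all cases it adds $\eta+\epsilon_1h_2+\epsilon_2h_1$, and the total is (\ref{kappa}). \QED

\subsection{The functionals}
Until Section \ref{both} we assume that at least one pair is not elementary, and we label it as the second. Then $s_2\ge1$ and $T=0$.

Fix $x_0\notin Z$, and let $\Psi=\Psi_{x_0}$. For each direction $\theta$ modulo $2\pi$ fix a basis $Y_1,\dots,Y_{s_2}$ of solutions of (\ref{Y}) as in (F1), with exponents $q_j=\gamma_jx^{k_j}+\text{lower powers}$. Call $j$ {\em recessive at $\theta$} if $q_j\ne0$ and $\gamma_j\e^{ik_j\theta}$ is real and negative. A given $q_j$ has this property for $\varrho k_j$ values of $\theta$ in $[0,2\pi\varrho)$, and a turn permutes the exponents. Hence there are exactly $I$ recessive pairs $(\theta,j)$ with $0\le\theta<2\pi$.

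Draw simple arcs, called {\em stems}, from $x_0$ to each $c\in Z$, and from $x_0$ to infinity in each direction that has a recessive index. They are disjoint except at $x_0$ and straight near their other ends. We continue $E_1$, $W_1$ and the elements of $\Psi$ along them. In this way $\Psi_c\subset\Psi$ for $c\in Z$. By Lemma \ref{module}, $\Psi_c=\Psi$ for $c\ne\xi_1$, while $\Psi_{\xi_1}$ is a hyperplane. Choose a complement $\Psi_c'$ of $\Psi_c$.

A {\em leg} is a contour $\gamma$ together with a subspace of $\Psi$ of allowed coefficients. A coefficient $\psi$ defines on $M$ the functional
\begin{equation}\label{leg}
u\longmapsto\int_\gamma W_1(x)\,(u\psi)(x)\,\dd x.
\end{equation}
The {\em loop} at $c$ follows the stem to a small circle around $c$, goes once around it, and returns to $x_0$. The legs are as follows, where $c$ runs over $Z$.
\begin{enumerate}
\item The stem to infinity in the direction $\theta$. Its coefficients are the $\psi$ for which (\ref{Y}) is a combination of the $Y_j$ recessive at $\theta$.
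\item If $g(c)\ge1$, then $W_1$ has $g(c)$ sectors of decay at $c$, separated by sectors of growth. We take the stem, arriving inside a sector of decay, and $g(c)$ small {\em petals}. Each petal leaves $c$ inside one sector of decay and returns inside the next, enclosing a direction of fastest growth. These contours are straight near $c$ and meet only at $c$. All have coefficients in $\Psi$.
\item If $g(c)=0$, $r(c)\ge1$ and $E_1$ does not have a pole at $c$, we take the loop, with coefficients in $\Psi$.
\item If $E_1$ has a pole at $c$ (a hard edge), we take the stem with coefficients in $\Psi_c$, and the loop with coefficients in $\Psi'_c$. If $W_1$ also has a pole at $c$, the integral over the stem is Hadamard's finite part.
\item If $r(c)=0$, so that $c=\xi_1$, we take the loop with coefficients in $\Psi'_c$.
\item For $0\le j\le m(c)-2$ we also count as a leg the point mass $u\mapsto(u\psi)^{(j)}(c)$, with coefficients $\psi\in\Psi_c$.
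\end{enumerate}
Finite parts and point masses require $m(c)\ge2$, so they do not occur for a reduced pair. All the other integrals converge absolutely.

A {\em chain} $\Gamma$ is a choice of an allowed coefficient for every leg, and $\L_\Gamma$ is the sum of the corresponding functionals. Let $\cC$ be the space of chains. A point $c\ne\xi_1$ contributes $s_2r(c)$ to its dimension, and $\xi_1$ contributes $s_2r(\xi_1)+1-m_1$. By (\ref{chi1}),
\begin{equation}\label{count}
\dim\cC=s_2\deg B_1+I+\sigma(1-m_1)=\chi+s_2.
\end{equation}

The {\em boundary} $\beta:\cC\to\Psi$ is the following linear map. A stem with coefficient $\psi$ has boundary $\psi$. A loop has boundary $\psi-\tilde\psi$, where $\tilde\psi/E_1$ is the continuation of $\psi/E_1$ along the loop. Petals and point masses have boundary zero. Since $W_1Pf=(f/E_1)'$, and since $Pf$ vanishes to order at least $m(c)-1$ when $f$ is holomorphic at $c$, we have
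\begin{equation}\label{stokes}
\L_\Gamma(Pu)=-\frac{(u\,\beta\Gamma)(x_0)}{E_1(x_0)}.
\end{equation}
Thus $\L_\Gamma\in\cS$ if and only if $\beta\Gamma=0$. Such chains are called {\em cycles}.

\begin{theorem}\label{rep}
If the second pair is not elementary, then $\Gamma\mapsto\L_\Gamma$ is an isomorphism from the space of cycles onto $\cS$.
\end{theorem}

\begin{remark}\rm
Suppose that $E_1$ fails to be holomorphic at some $c\ne\xi_1$. Then $\beta$ is a nonzero multiple of the identity on the stem or on the loop at $c$. Each basis coefficient of each other leg can be completed to a cycle by a unique coefficient on this leg, and the resulting functionals form a basis of $\cS$.
\end{remark}

\subsection{Linear independence of the legs}
We begin with a lemma that deals with the unbounded stems.
\begin{lemma}\label{rigid}
Cut the circle of directions at finitely many points into closed arcs $J_l$. For each $l$ let $Y^{(l)}$ be a solution of the system (\ref{Y}) which decreases faster than any power in an open sector containing $J_l$. Suppose that at each cut $\theta$ the two adjacent solutions differ by a combination of the $Y_j$ recessive at $\theta$. Then all $Y^{(l)}$ vanish.
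\end{lemma}
\Proof For $\theta\in J_l$, expand $Y^{(l)}$ in the basis attached to $\theta$, and say that $j$ {\em occurs} if its coefficient is nonzero. If $Y^{(l)}\neq0$, then near that direction
\[
\log\|Y^{(l)}(x)\|=\max_{j\text{ occurs}}\Re q_j(x)+O(\log|x|).
\]
Rapid decrease in an open sector forces $q_j\ne0$ and $\Re(\gamma_j\e^{ik_j\theta})<0$ for each $j$ that occurs.

Suppose that some $Y^{(l)}$ is nonzero. Let $k$ be the least degree $k_j$ that occurs for any $l$ and any $\theta\in J_l$, and put
\[
H_l(\theta)=\lim_{\rho\to\infty}\rho^{-k}\log\|Y^{(l)}(\rho\e^{i\theta})\|.
\]
Locally $H_l$ is the maximum of $\Re(\gamma_j\e^{ik\theta})$ over the occurring $j$ with $k_j=k$, or $-\infty$ if there is none. So the functions $H_l$ on the arcs $J_l$ attain an overall maximum $H\in(-\infty,0)$. Let it be attained at $\theta_0\in J_l$ by the index $j$.

The function $f(\theta)=\Re(\gamma_j\e^{ik\theta})$ satisfies $f''=-k^2f>0$ near $\theta_0$. It therefore exceeds $H$ immediately on at least one side of $\theta_0$, and on both sides if $j$ is recessive at $\theta_0$. This contradicts maximality if $\theta_0$ is interior to $J_l$ or if $j$ is recessive. In the remaining case $\theta_0$ is a cut and $j$ is not recessive. Then $j$ also occurs in the adjacent solution, so $f\le H$ on both sides, again a contradiction. \QED

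\begin{proposition}\label{indep}
If $\Gamma\in\cC$ and $\L_\Gamma=0$, then $\Gamma=0$.
\end{proposition}
\Proof By (\ref{stokes}), $\Gamma$ is a cycle. Let $\Sigma$ be the union of $Z$ and the contours of the legs. The definition of $\L_\Gamma$ and Eq.~(\ref{stokes}) extend to operators with rational coefficients having no pole on $\Sigma$. For $u\in D$ consider the Cauchy transform
\[
C_u(z)=\frac1{2\pi i}\,\L_\Gamma\Big(\frac1{x-z}\,u\Big),\qquad z\notin\Sigma.
\]
For a polynomial $p$ the quotient $(p(x)-p(z))/(x-z)$ is a polynomial in $x$. Since $\L_\Gamma$ vanishes on $D$, it follows that
\begin{equation}\label{lin}
C_{pu}(z)=p(z)C_u(z).
\end{equation}
Applying (\ref{stokes}) to $(x-z)^{-1}u$ gives $C_{Pu}=(C_{B_1u})'$. With (\ref{lin}) this reads $C_{\pa u}=W_1(C_u/W_1)'$. Hence locally $C_u=W_1\,u\phi$, where $\phi=C_1/W_1$. Moreover $Q\phi=0$, because $C_Q=0$. Thus $(C_1,C_\pa,\dots,C_{\pa^{s_2-1}})^t$ solves the system (\ref{Y}) off $\Sigma$.

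{\bf The unbounded stems.} By (\ref{lin}), $z^NC_u=C_{x^Nu}$ for every $N$. The right side is bounded for large $z$ at a positive angular distance from the stems. The tail of a stem can be turned slightly to either side without changing $\L_\Gamma$, and this continues $C_u$ across it with the same bounds. The jump of $C_u$ across a stem with coefficient $\psi$ is $\pm W_1u\psi$. Lemma \ref{rigid} therefore applies, and the coefficients of these stems vanish. We remove them from $\Sigma$. Now $C_u$ is holomorphic and flat at infinity, so it is zero on the unbounded component of $\C\setminus\Sigma$.

{\bf Petals and loops.} Fix $c\in Z$ and write $r=r(c)$. In $C_{(x-c)^ru}$ the point masses at $c$ disappear, and the densities on the contours reaching $c$ are bounded. By (\ref{lin}),
\begin{equation}\label{bound}
C_u(z)=O(|z-c|^{-r-1})
\end{equation}
as $z\to c$ along any ray not tangent to a contour. The power does not depend on $u$. Inside a petal or a circle with coefficient $\psi$, the jump formula gives $C_u=\pm W_1u\psi$. (In case 4 the disc is slit along the stem.)

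For a petal, use (\ref{bound}) in the direction of fastest growth of $W_1$. All derivatives of $\psi$ are flat there, so $\psi=0$ by (F2).

For a loop, $W_1$ behaves like a power of $z-c$. So along a ray all derivatives of $\psi$ are $O(|z-c|^{-N})$ with one fixed $N$. By repeated integration they are all bounded, and $\psi$ has an asymptotic Taylor series along the ray. This series is a formal solution. By (F2) it converges and its sum is $\psi$, so $\psi\in\Psi_c$. In cases 4 and 5 this gives $\psi=0$. In case 3 no contour enters the disc, so $C_u$ is meromorphic in it, with a pole of order at most $m(c)-1=r-1$. If $\psi\ne0$, choose $u$ with $(u\psi)(c)\ne0$. Then $1/E_1=B_1W_1$ is holomorphic and vanishes at $c$, which is excluded in case 3.

{\bf The bounded stems and point masses.} The remaining contours form a tree, so $C_u=0$ off this tree and $Z$. The jump formula shows that the coefficients of the stems vanish. Only point masses are left, and multiplication by polynomials separates the different points $c$. Suppose that $j$ is the highest order at $c$ with a nonzero coefficient $\psi$. Testing on $u=(x-c)^j\pa^n$ gives $\psi^{(n)}(c)=0$ for all $n$, a contradiction. \QED

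\noindent{\bf Proof of Theorem \ref{rep}.} Let $\tilde P=P\circ(x-x_0)$. By (\ref{stokes}) every $\L_\Gamma$, $\Gamma\in\cC$, belongs to $(M/\tilde PM)^*$, and this space contains $\cS$.

The operator $\tilde P$ is injective on $M$. Indeed, if $\tilde Pu=0$ and $\psi\in\Psi$, then $(x-x_0)u\psi$ is a constant multiple of $E_1$ that vanishes at $x_0$. So $u\Psi=0$, and $u\in T=0$. Consequently $\dim M/\tilde PM=\ind\tilde P=\chi+s_2$.

By (\ref{count}) and Proposition \ref{indep}, $\Gamma\mapsto\L_\Gamma$ maps $\cC$ isomorphically onto $(M/\tilde PM)^*$. By (\ref{stokes}) the preimage of $\cS$ is the space of cycles. \QED

It remains to write the coefficients as integrals in $y$. The construction of the legs and the proof of Proposition \ref{indep} apply unchanged to any operator $Q$ of positive order without finite singular points. Apply them in the $y$-plane to the pair $(A_2,B_2)$ and the operator $\pa_y-x_0$. The coefficients are then scalar multiples of $\e^{x_0y}$, so a cycle is a linear combination $\Gamma'$ of contours and point masses. We call it a {\em $y$-cycle}, and write $\int_{\Gamma'}W_2f\,\dd y$ for its value when $u\psi$ is replaced by a function $f(y)$.

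\begin{proposition}\label{laplace}
Every $\psi\in\Psi$ equals $\int_{\Gamma'}W_2(y)\e^{xy}\,\dd y$ near $x_0$, for a unique $y$-cycle $\Gamma'$.
\end{proposition}
\Proof Since $x_0\ne\xi_1$, the exponent of $W_2\e^{x_0y}$ at infinity has degree $d_2+1$. The chains thus form a space of dimension $\deg B_2+d_2+1=s_2+1$, and the $y$-cycles a space of dimension at least $s_2$. The integral converges for $x$ near $x_0$. It solves $Q\psi=0$, because $W_2\,Q\e^{xy}=\pa_y(\e^{xy}/E_2)$ and (\ref{stokes}) holds for the same reason as before. Its derivatives at $x_0$ are the moments of $\Gamma'$. So $\Gamma'\mapsto\psi$ is injective by Proposition \ref{indep}, and it is onto because $\dim\Psi=s_2$. \QED

For $u=p(x)s(\pa)$, the functional (\ref{leg}) is therefore the iterated integral
\[
\int_\gamma\dd x\int_{\Gamma'}\dd y\;W_1(x)W_2(y)\,\e^{xy}\,p(x)s(y).
\]
If the second pair is of type B, then $\Gamma'$ is fixed. If it is of type A, then $\Gamma'$ has at most one unbounded tail, which turns with $x$ so that $\Re((x-\xi_1)y)\to-\infty$ along it.

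\begin{remark}\rm
If $d_1d_2>1$, all exponents of (\ref{Y}) have the same leading term. Every nontrivial leg then admits all of $\Psi$, the cycles are sums of products of contours, and we recover the basis of \cite{B1}. In general, different unbounded stems carry different contours $\Gamma'$. For example, let $A_2=y^2$, $B_2=1$, let the first pair be of type A, and put $\omega=\e^{2\pi i/3}$. The functions $\psi_k(x)=\omega^k{\rm Ai}(\omega^kx)$ have sum zero, so
\[
\L(p|s)=\sum_{k=0}^2\int_{x_0}^{\omega^{-k}\infty}W_1(x)\,p(x)\,s(\pa)\psi_k(x)\,\dd x
\]
is a nonzero solution. The legs at the zeros of $B_1$ give $2s_1$ more. Airy weights on three rays also appear in the normal matrix model \cite{BK}.
\end{remark}

\subsection{Two elementary pairs}\label{both}
Suppose finally that $\epsilon_1=\epsilon_2=1$, and take $\xi_1=\xi_2=0$. Then $E_i$ is a polynomial and $W_i$ is rational. At a zero $c$ of $B_i$ of order $r$, the weight $W_i$ has a pole of order at least $r$. Consider the functionals
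\[
f\mapsto\mathop{\rm Res}_{c}\,W_if,\qquad f\mapsto f^{(j)}(c)\quad(0\le j\le r-2).
\]
Over all $c$ they give $s_i$ independent functionals $\lambda^{(i)}_1,\dots,\lambda^{(i)}_{s_i}$, each of which kills $B_if'-A_if$ for entire $f$. Put
\[
\L_{kl}(p|s)=\big(\lambda^{(1)}_k\otimes\lambda^{(2)}_l\big)\big(p(x)s(y)\e^{xy}\big).
\]

If $B_1(0)B_2(0)\ne0$ there is one more functional. Let $F=\sum F_{jk}x^jy^k$ be the Taylor series of an element of $\C[x,y,1/B_1,1/B_2]$. For small $t$, and a small circle around $0$, set
\[
\Phi_F(t)=\sum_kF_{kk}(-t)^k=\frac1{2\pi i}\oint F(x,-t/x)\,\frac{\dd x}{x}.
\]
By partial fractions $\Phi_F$ is rational, with poles only at points $-cc'$ where $B_1(c)=B_2(c')=0$. Along a fixed path avoiding these points, define
\[
\L_*(p|s)=\int_0^{+\infty}\Phi_{W_1W_2ps}(t)\,\e^{-t}\,\dd t.
\]
This is again a double integral of $W_1W_2\e^{xy}ps$, in the coordinates $x$ and $t=-xy$.

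\begin{proposition}\label{elem}
The $\L_{kl}$, together with $\L_*$ when $B_1(0)B_2(0)\ne0$, form a basis of $\cS$.
\end{proposition}
\Proof Here $h_i=1$ exactly when $B_i(0)\ne0$, and $\eta=(1-h_1)(1-h_2)$. Theorem \ref{dim} gives $\dim\cS=s_1s_2+h_1h_2$, which is the number of functionals listed.

The $\L_{kl}$ satisfy (\ref{p1}), (\ref{p2}) because $\lambda_k^{(i)}$ kills $B_if'-A_if$. They are independent because multiplication by $\e^{xy}$ is invertible on jets at finitely many points.

Comparing coefficients gives $\Phi_{\pa_xF+yF}=\Phi_{yF}-\Phi_{yF}'$. Its integral against $\e^{-t}$ is $\Phi_{yF}(0)=0$. For $F=W_2ps/E_1$ this is (\ref{p1}) for $\L_*$, and (\ref{p2}) is symmetric. Finally, at $p=B_1E_1$, $s=B_2E_2$ all $\L_{kl}$ vanish, while $\L_*$ equals $1$. \QED

\section{Conclusion}
The results above also locate the error in the count announced in \cite{B1}. That count starts from the system
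\[
\big[(\pa_w+z)B_1(\pa_z)-A_1(\pa_z)\big]F=0,\qquad
\big[(\pa_z+w)B_2(\pa_w)-A_2(\pa_w)\big]F=0
\]
for the generating function of the moments. Its formal power series solutions at $(z_0,w_0)$ correspond to the functionals with data $(A_1-z_0B_1,B_1,A_2-w_0B_2,B_2)$. Outside Case BB, Corollary \ref{generic} gives $s_1s_2+1$ independent ones at every point off the lines $B_1(\xi_1-w_0)=0$ and $B_2(\xi_2-z_0)=0$, taken for the finite $\xi_i$. This is the number of solutions of the system predicted in \cite{B1}. However, solutions can be lost at the origin only if it lies on one of these lines, and Theorem \ref{dim} gives the exact loss.

We have not discussed which elements of $\cS$ admit biorthogonal polynomials, nor the multilinear functionals attached to chains of three or more matrices.

\begin{thebibliography}{99}
\bibitem{B1} M. Bertola, Bilinear semiclassical moment functionals and their integral representation, J. Approx. Theory 121 (2003); arXiv:math/0205160.
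\bibitem{B2} M. Bertola, Biorthogonal polynomials for two-matrix models with semiclassical potentials, J. Approx. Theory 144 (2007); arXiv:nlin/0605008.
\bibitem{BK} P. Bleher, A. Kuijlaars, Orthogonal polynomials in the normal matrix model with a cubic potential, Adv. Math. 230 (2012).
\bibitem{BE} S. Bloch, H. Esnault, Homology for irregular connections, J. Th\'eor. Nombres Bordeaux 16 (2004); arXiv:math/0005137.
\bibitem{Co} S. C. Coutinho, {\em A Primer of Algebraic $D$-modules}, Cambridge University Press, 1995.
\bibitem{De} P. Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{E} B. Eynard, Solutions of loop equations are random matrices, arXiv:1909.09372.
\bibitem{H} M. Hien, Periods for flat algebraic connections, Invent. Math. 178 (2009).
\bibitem{IMR} M. Ismail, D. Masson, M. Rahman, Complex weight functions for classical orthogonal polynomials, Canad. J. Math. 43 (1991).
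\bibitem{M} B. Malgrange, {\em \'Equations diff\'erentielles \`a coefficients polynomiaux}, Birkh\"auser, 1991.
\bibitem{MR1} F. Marcell\'an, I. A. Rocha, On semiclassical linear functionals: integral representations, J. Comput. Appl. Math. 57 (1995).
\bibitem{MR2} F. Marcell\'an, I. A. Rocha, Complex path integral representation for semiclassical linear functionals, J. Approx. Theory 94 (1998).
\bibitem{McR} J. C. McConnell, J. C. Robson, Homomorphisms and extensions of modules over certain differential polynomial rings, J. Algebra 26 (1973).
\bibitem{MS} K. S. Miller, H. S. Shapiro, On the linear independence of Laplace integral solutions of certain differential equations, Comm. Pure Appl. Math. 14 (1961).
\bibitem{W} W. Wasow, {\em Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.
\end{thebibliography}
\end{document}
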